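\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\Qb{\overline{\mathbf{Q}}}
\def\Fb{\overline{F}}
\def\Gm{\mathbf{G}_m}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}
\def\cC{\mathscr{C}}
\def\cF{\mathscr{F}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}

\begin{document}

\title[Homological branching laws]{Homological branching laws for locally analytic principal series}
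\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $p$-adic reductive group and $H$ an algebraic subgroup. We study the finiteness of the groups $\Ext^i_H(V,1)$ for a locally analytic principal series $V$ of $G$. For split $G$, finiteness holds for all locally algebraic inducing characters if and only if $H$ is spherical. If $G/H$ is \emph{wavefront}, it holds for all $p$-adic weights, and the homology of an affinoid family is computed by a perfect complex. Without this hypothesis it can fail at Liouville weights. As an application we obtain a locally analytic form of Prasad's Euler--Poincar\'e formula for $\GL_n\subset\GL_{n+1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Branching laws with $p$-adic coefficients}

This article is about the finiteness problem in the homological branching theory of locally analytic representations. We first recall the classical picture. Let $G$ be a connected reductive group over a local field $F$ and $H$ an algebraic subgroup. For $F=\mathbf{R}$, Kobayashi and Oshima \cite{KO} showed that finiteness of multiplicities is governed by the existence of open $H$-orbits on flag varieties. For $p$-adic $F$ and smooth complex representations, finiteness was proved by Delorme \cite{De} for symmetric spaces and by Sakellaridis and Venkatesh \cite{SV} for wavefront spherical varieties. Prasad \cite{Pr} proposed to study all the groups $\Ext^i_H$, and computed their Euler characteristic for $\GL_n\subset\GL_{n+1}$. Their finiteness was studied in general by Aizenbud and Sayag \cite{AS}.

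With mod $p$ or $p$-adic coefficients, invariant linear forms tend to vanish (cf. \cite{Fa}, \cite{LWY}), and the information lies in higher degrees. Following work of Morra and Dospinescu on a question of Harris, Chen and Wang \cite{CW} have taken up Prasad's programme in this setting. They treat mod $p$ and Banach representations of $\GL_2(F)$, restricted to maximal tori. For locally analytic representations a cohomology theory was developed by Kohlhaase \cite{Ko}. Recently Li, Su and Wu \cite{LSW} proved that $\Ext^i_G(V,\Pi)$ is finite dimensional when $\Pi$ is admissible and $V$ is, for instance, a principal series of a split group $G$. To our knowledge, finiteness after restriction to a general symmetric subgroup, or from $\GL_{n+1}$ to $\GL_n$, has remained open even for principal series.

We solve this problem for principal series. Let $F$ be a finite extension of $\Q_p$ and $L$ a finite extension of $F$. Let $P=MN$ be a minimal parabolic subgroup of $G$ and put $d=\dim G/P$. Let $A$ be an $L$-affinoid algebra, $\sigma\colon M\to\GL_r(A)$ a locally analytic representation, and $\tau\colon H\to A^\times$ a locally analytic character which is trivial on unipotent elements. We consider the representation
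\[
V=\Ind_P^G(\sigma)\otimes\tau
\]
of $H$. Recall that $H$ is \emph{spherical} if, over $\Fb$, a Borel subgroup has an open orbit on $G/H$. We do not assume that $H$ is connected or reductive.

\begin{theo}\label{thmA} \leavevmode
\begin{enumerate}
\item Suppose that $H$ is spherical, that $A=L$, and that the weights of $\sigma$ and $\tau$ are algebraic numbers. Then $\Ext^i_H(V,L)$ is finite dimensional for all $i$, and zero for large $i$.
\item Suppose that $G$ is split and $H$ is not spherical. Then there is a locally algebraic character $\chi$ of $M$ such that $\Ext^i_H(\Ind_P^G\chi,L)$ is infinite dimensional for some $i$.
\end{enumerate}
\end{theo}

\begin{coro}\label{corOS}
Suppose that $G$ is split, $p>3$ and $H$ is spherical. Let $\Pi$ be an admissible locally analytic representation of $G$ of finite length, whose constituents occur in principal series induced from locally algebraic characters. Then $\Ext^i_H(\Pi,L)$ is finite dimensional for all $i$.
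\end{coro}

For $p$-adic interpolation one needs arbitrary weights, and families. The answer then depends on the valuation cone of $G/H$. The \emph{wavefront} condition on this cone is recalled in \S\ref{seccone}. It holds for all symmetric spaces, cf. \cite{SV}.

\begin{theo}\label{thmB} Let $H$ be spherical.
\begin{enumerate}
\item Suppose that $G/H$ is wavefront. Then, for all $A$, $\sigma$ and $\tau$, the homology $H_*(H,V)$ is computed by a perfect complex of $A$-modules, whose formation commutes with affinoid base change. For $A=L$, the space $\Ext^i_H(V,L)$ is the dual of the finite dimensional space $H_i(H,V)$.
\item Suppose that $G$ is split, that $\dim H=d$, and that $G/H$ is not wavefront. Then, after enlarging $L$, there is a locally analytic character $\chi$ of $M$ such that $\Ext^i_H(\Ind_P^G\chi,L)$ is infinite dimensional for some $i$.
\end{enumerate}
\end{theo}

Part (2) applies to $\SL_2\subset\SL_3$. Thus the hypothesis on the weights in Theorem \ref{thmA} cannot be dropped, even for reductive $H$.

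\begin{theo}\label{thmC}
Suppose that $G/H$ is wavefront, $\dim H=d$ and $A=L$. Then
\[
\sum_i(-1)^i\dim\Ext^i_H(V,L)=(-1)^d\sum_y\dim\big(\sigma\otimes\tau\otimes\textstyle\bigwedge^d\h\big)^{S_y},
\]
where $y$ runs over representatives of the open $H$-orbits in $G/P$ and $S_y$ is the finite stabilizer of $y$. For generic $(\sigma,\tau)$, in the sense of \S\ref{secEP}, only $\Ext^d$ can be non-zero.
\end{theo}

\begin{coro}\label{corGL}
Let $V_1$ and $V_2$ be the principal series of $\GL_{n+1}(F)$ and $\GL_n(F)$ induced from arbitrary locally analytic characters $\chi_1$ and $\chi_2$, and put $d=n(n+1)/2$. The spaces $\Ext^i_{\GL_n(F)}(V_1,V_2)$ are finite dimensional, with Euler characteristic $(-1)^d$. For generic $(\chi_1,\chi_2)$ they have dimension $1$ if $i=d$ and vanish otherwise.
\end{coro}

We say nothing about representations which are not built from constituents of principal series. We also do not know whether Theorem \ref{thmB}(2) holds without the hypothesis on $\dim H$.

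\subsection{The method of proof}

The Lie algebra homology of $V$ is a smooth representation of $H$, and we filter it by the $H$-orbits in $G/P$. The contribution of the orbit of $y$ is computed from germs of analytic functions at $y$. The difficulty is that the germs in the normal directions form an infinite dimensional space, on which the differentials need not have closed image.

When the weights are algebraic numbers, we control these germs by a $b$-function and Liouville's inequality. For general weights we use a group element instead. The model is the operator $1-\alpha\varphi$, which is invertible on power series in one variable vanishing to high order. This fact is used by Colmez \cite{Co} and Chenevier \cite{Ch}, and by Gaisin and Rodrigues Jacinto \cite[\S4]{GR}, who deduce from it the finiteness over $A$ of the cohomology of a mirabolic semi-group of $\GL_2(\Q_p)$. To run such an argument on every orbit we need a contracting element in every stabilizer. Let $S_y$ be the stabilizer of $y$ in $H$. Call a cocharacter $\nu\colon\Gm\to S_y$ \emph{attractive} if all its weights on the conormal space to the orbit at $y$ are positive.

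\begin{theo}\label{thmD}
If $G/H$ is wavefront, then for every $y\in G/P$ the group $S_y$ has an attractive cocharacter defined over $F$.
\end{theo}

For symmetric spaces over an algebraically closed field this goes back to Mars and Springer \cite[\S6]{MS}.

\medskip
\textbf{Structure of the paper.} In \S\ref{secprel} we localize homology on the flag variety. In \S\ref{secgerms} we study germs. Theorem \ref{thmD} is proved in \S\ref{secwave}, the finiteness statements in \S\ref{secfin}, and their converses in \S\ref{secfail}.

\subsection{Notations}

We fix $L\subset\Fb$, with $|p|=p^{-1}$, and let $\Qb$ be the algebraic closure of $\Q$ in $\Fb$. Locally analytic means locally $F$-analytic. We use the same letter for an algebraic group and for its $F$-points, and gothic letters for Lie algebras. We put $Y=G/P$ and $m=\dim H$. The space $V$ consists of the locally analytic $f\colon G\to A^r$ with $f(gb)=\sigma(b)^{-1}f(g)$ for $b\in P$, and $(hf)(g)=\tau(h)f(h^{-1}g)$.

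The weights of $\sigma$ and $\tau$ are \emph{algebraic numbers} if the weights of $d\sigma$, for a maximal torus $T$ of $M_{\Fb}$, lie in $X^*(T)\otimes\Qb$, and if $d\tau$ lies in $X^*(H^\circ_{\Fb})\otimes\Qb$. We write $A\{x\}$ for the ring of power series in $x=(x_1,\dots,x_d)$ which converge near $0$.

\section{Preliminaries}\label{secprel}

\subsection{Locally analytic homology}

Let $D(H)$ and $D^\infty(H)$ be the algebras of $L$-valued locally analytic and locally constant distributions on $H$. A locally analytic representation $\Pi$ is a $D(H)$-module, cf. \cite[\S3]{ST1}, and \cite[Appendix A]{GR} for affinoid coefficients. We set
\[
H_i(H,\Pi)=\Tor_i^{D(H)}(L,\Pi),\qquad \Ext^i_H(\Pi_1,\Pi_2)=\Ext^i_{D(H)}(\Pi_2',\Pi_1'),
\]
where $\Pi_1,\Pi_2$ are of compact type. Both are computed in the category of abstract modules, so no Hausdorff quotient is taken. We write $H^\infty_a$ for the homology of smooth representations.

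\begin{lemm}\label{lemhom} \leavevmode
\begin{enumerate}
\item $L$ has a resolution $R_\bullet$ by countably generated free $D(H)$-modules.
\item If $H$ acts smoothly on each $H_b(\h,\Pi)$, there is a spectral sequence
\[ H_a^\infty(H,H_b(\h,\Pi))\Longrightarrow H_{a+b}(H,\Pi). \]
\item Let $\Pi$ be of compact type. The $H_i(H,\Pi)$ are all finite dimensional if and only if the $\Ext^i_H(\Pi,L)$ are, and they are then dual to each other.
\end{enumerate}
\end{lemm}

\begin{proof}
By \cite[Proposition 3.1]{ST2}, the standard complex $D(H)\otimes\bigwedge^\bullet\h$ is a finite free resolution of $D^\infty(H)$. For a compact open subgroup $K$, let $e_K\in D^\infty(K)$ be the averaging idempotent. The simplicial complex $L[(H/K)^{\bullet+1}]$ resolves $L$. Its terms are countable sums of modules $D^\infty(H)e_{K'}$, with $K'$ compact open. Such a module is a direct summand of $D^\infty(H)$, so it has a resolution by finite free $D(H)$-modules. Splicing these resolutions gives (1).

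For (2), use the change of rings spectral sequence for $D(H)\to D^\infty(H)$. We have $\Tor_b^{D(H)}(D^\infty(H),\Pi)=H_b(\h,\Pi)$, with its natural $H$-action. The simplicial resolution identifies $\Tor^{D^\infty(H)}_a(L,X)$ with $H_a^\infty(H,X)$ for any module $X$ on which $H$ acts smoothly, provided that $X^K=e_KX$ for all $K$. To check this, let $k_1,\dots,k_s$ generate $K$ topologically. The algebra $D^\infty(K)$ is a product of simple algebras, and the $k_i-1$ generate the unit left ideal in each non-trivial factor. Hence $1-e_K\in\sum_iD^\infty(K)(k_i-1)$, as required.

For (3), note that $R_\bullet\otimes_{D(H)}\Pi$ is a complex of spaces of compact type, and that its dual is a Fr\'echet complex computing $\Ext^*_H(\Pi,L)$. If either complex has finite dimensional homology, its differentials are strict with closed image, by the open mapping theorem. We conclude by Hahn--Banach and reflexivity.
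\end{proof}

\subsection{Localization on the flag variety}\label{secloc}

Let $V_y$ be the space of germs at $y\in Y$ of elements of $V$. When we study one point $y$, we conjugate $H$ so that $y=P$. Then $S_y=H\cap P$, and the exponential map of the opposite unipotent radical identifies $V_y$ with $A\{x\}^r$, where $x\in\mathfrak n^-$. We put
\[
U_y=H\cap N,\qquad \overline S_y=S_y/U_y\subset M,\qquad W_b(y)=H_b(\h,V_y).
\]
Since $P$ is minimal, $\overline S_y$ has a compact open normal subgroup with quotient $\Z^{k(y)}$, where $k(y)$ is at most the $F$-rank of $G$.

\begin{lemm}\label{lemsmooth}
The group $H$ acts smoothly on $H_b(\h,V)$, and $U_y$ acts trivially on $W_b(y)$.
\end{lemm}

\begin{proof}
Both $V$ and $V_y$ are direct limits of Banach spaces. Let $z$ be a cycle in the standard complex of either one, and let $\xi\in\h$. Suppose that $\sum_nt^n\xi^nz/n!$ has radius of convergence $>1$ in one of these Banach spaces. Then $w=\sum_n\xi^nz/(n+1)!$ converges and is a cycle. By Cartan's formula,
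\[ \exp(\xi)z-z=\xi w=\pm\partial(\xi\wedge w). \]
For $V$, the hypothesis holds for all small $\xi$, because the orbit map of $z$ is locally analytic. This proves the first claim.

For $V_y$, we show that it holds for every $\xi\in\h\cap\mathfrak n$. Write
\[ \exp(-t\xi)\exp(x)\in\exp(x'(t,x))\,a(t,x)\,N,\qquad a(t,x)\in M. \]
The maps $x'$ and $a$ are rational, they are regular along $x=0$, and $x'(t,0)=0$, $a(t,0)=1$. Fix $R>1$. If $\rho$ is small enough, they are rigid analytic on $\{|t|\le R,\ |x|\le\rho\}$ and as close to $0$ and $1$ as we like. So, for $f\in V_y$, the function $\sigma(a(t,x))^{-1}f(x'(t,x))$ is rigid analytic on such a polydisc. This function is $\exp(t\xi)f$. Since $\Ad(\exp t\xi)$ is polynomial in $t$, we are done.
\end{proof}

Locally constant functions on $Y$ act on $V$ and commute with $\h$. Thus $H_b(\h,V)$ is the space of sections of an $H$-equivariant sheaf $\cF_b$ on $Y$ in the sense of \cite[\S1]{BZ}, with stalks $W_b(y)$. For $Z\subset Y$ locally closed, let $\cF_b(Z)$ be the space of compactly supported sections of $\cF_b|_Z$. For an orbit, $\cF_b(Hy)$ is compactly induced from $W_b(y)$. Shapiro's lemma and Lemma \ref{lemsmooth} give
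\begin{equation}\label{eqE}
E_{a,b}(y):=H_a^\infty(H,\cF_b(Hy))=H_a^\infty(\overline S_y,W_b(y)\otimes\Delta_y).
\end{equation}
Here $\Delta_y$ is a quotient of modulus characters, with values in $p^\Z$. We have used that $U_y$ is a union of compact subgroups. Note that $E_{a,b}(y)=0$ if $a>k(y)$ or $b>m$.

A spherical subgroup has finitely many orbits on the flag variety over $\Fb$ (cf. \cite[\S25]{Ti}), hence finitely many on $Y(F)$ by \cite{BS}. The filtration by orbits and Lemma \ref{lemhom}(2) now give the following.

\begin{prop}\label{propred}
Let $H$ be spherical. Then $H_i(H,V)=0$ for $i>m+\operatorname{rk}_FG$. If all $E_{a,b}(y)$ are finite $A$-modules, so are all $H_i(H,V)$. If moreover $A=L$, then
\[ \sum_i(-1)^i\dim H_i(H,V)=\sum_{y\in H\backslash Y}\sum_{a,b}(-1)^{a+b}\dim E_{a,b}(y). \]
\end{prop}

\section{The homology of germs}\label{secgerms}

Fix $y=P$ and let $\cC$ be the Lie algebra cochain complex $C^\bullet(\h,V_y\otimes\bigwedge^m\h)$. Poincar\'e duality gives an $S_y$-equivariant isomorphism $W_b(y)\cong H^{m-b}(\cC)$. The complex $\cC$ is a differential graded module over $\Omega=C^\bullet(\h,F\{x\})$.

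\subsection{Restriction to a transversal}

We first remove the directions along the orbit. The next lemma is a $p$-adic local form of the Morita invariance of Lie algebroid cohomology, cf. \cite{Cr}.

\begin{lemm}\label{lemslice}
Let $x_1,\dots,x_d$ be analytic coordinates at $y$ such that $dx_1,\dots,dx_e\in\Omega^1=F\{x\}\otimes\h^*$ are linearly independent at $y$. Let $J\subset\Omega$ be the ideal generated by the $x_i$ and $dx_i$ for $i\le e$. Then $\cC\to\cC/J\cC$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
We only use that $\Omega$ is the exterior algebra of a finite free $F\{x\}$-module, that $df=\sum_j\partial_jf\,dx_j$, and that $\cC=\Omega\otimes_{F\{x\}}A\{x\}^r$ as a graded module. These properties persist modulo $(x_1,dx_1)$, so we may suppose that $e=1$.

Complete $dx_1$ to a basis of $\Omega^1$, and let $\iota$ be contraction with the first vector of the dual basis. Put $\cC_0=\ker\iota$, a finite free $A\{x\}$-module. Then
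\[ \cC=\cC_0\oplus dx_1\wedge\cC_0,\qquad J\cC=x_1\cC_0\oplus dx_1\wedge\cC_0. \]
It suffices to show that $\iota d\colon x_1\cC_0\to\cC_0$ is bijective. Indeed, $d$ then maps $x_1\cC_0$ isomorphically onto a complement of $x_1\cC_0$ in $J\cC$, so that $J\cC$ is acyclic.

In a basis of $\cC_0$ we have $\iota d=\partial_1+\sum_{i\ge0}x_1^iD_i$, where the $D_i$ are matrix differential operators of order $\le1$ in $x_2,\dots,x_d$. For $f=\sum x_1^nf_n$ with $f_0=0$ and $g=\sum x_1^ng_n$, the equation $\iota df=g$ reads
\[ (n+1)f_{n+1}=g_n-\sum_{i\le n}D_if_{n-i}. \]
It has a unique formal solution. On a small polydisc in $x_2,\dots,x_d$ we have $\|g_n\|\le C^{n+1}$ and $\|D_i\|\le C^{i+1}$ for some $C$. By induction $\|f_n\|\le C^n/|n!|\le(pC)^n$, so $f$ converges.
\end{proof}

\subsection{The action of a cocharacter}

\begin{prop}\label{propcontr}
Let $\nu$ be a cocharacter of $S_y$ defined over $F$, and put $s=\nu(p)$.
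\begin{enumerate}
\item If $A=L$ and $\tau(s)\sigma(s)$ has no eigenvalue in $p^\Z$, then all $E_{a,b}(y)$ vanish.
\item If $\nu$ is attractive, then all $E_{a,b}(y)$ are finite $A$-modules.
\item If $\nu$ is attractive and non-trivial and $A=L$, then $\sum_a(-1)^a\dim E_{a,b}(y)=0$ for all $b$.
\end{enumerate}
\end{prop}

\begin{proof}
After conjugating by $N$ we may suppose that $\nu$ takes values in $M$. It is central in $M$, because $P$ is minimal. Put $W=W_b(y)\otimes\Delta_y$, and let $W^s$ and $W_s$ be the kernel and cokernel of $s-1$ on $W$. If $\nu$ is non-trivial, then $s^\Z$ is a discrete central subgroup of $\overline S_y$. By \eqref{eqE} and Hochschild--Serre, we have a long exact sequence
\begin{equation}\label{eqHS}
\cdots\to H^\infty_{a-1}(\overline S_y/s^\Z,W^s)\to E_{a,b}(y)\to H^\infty_a(\overline S_y/s^\Z,W_s)\to\cdots.
\end{equation}

Choose linear coordinates on $\mathfrak n^-\cong\g/\fp$ and a basis of $\h^*$ consisting of eigenvectors for $\nu$. On the coefficient in $A^r$ of each monomial of $\cC\otimes\Delta_y$, the element $s$ acts by $p^nc$, where $c=\tau(s)\sigma(s)$ and $n\in\Z$ depends on the monomial. For all but finitely many $n$, either $\|p^nc\|<1$ or $\|p^{-n}c^{-1}\|<1$. In both cases $p^nc-1$ has an inverse of norm at most $1$.

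In case (1), every $p^nc-1$ is invertible and the inverses are uniformly bounded. So $s-1$ is bijective on $\cC\otimes\Delta_y$, hence on $W$, and \eqref{eqHS} gives the result.

Suppose that $\nu$ is attractive. Choose the coordinates so that $x_{e+1},\dots,x_d$ span the conormal space $(\h+\fp)^\perp$. Lemma \ref{lemslice} applies to $x_1,\dots,x_e$, and $J$ is stable under $s$. The terms of $\cC/J\cC$ are finite free over $A\{x_{e+1},\dots,x_d\}$. A basis is obtained from a $\nu$-stable complement in $\h^*$ to the span of $dx_1(y),\dots,dx_e(y)$. As the remaining variables have positive weights, each $n$ now occurs for only finitely many monomials. Thus each term of $(\cC/J\cC)\otimes\Delta_y$ is the $s$-stable direct sum of a finite free $A$-module and a module on which $s-1$ is bijective.

It follows that the cone of $s-1$ on this complex has finite cohomology. Since $A$ is noetherian, $W^s$ and $W_s$ are finite. The group $\overline S_y/s^\Z$ is an extension of a finitely generated abelian group by a compact group, so \eqref{eqHS} proves (2) when $\nu$ is non-trivial. If $\nu$ is trivial, then $e=d$ and $W$ itself is finite.

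If $A=L$, the same decomposition shows that $W=\ker(s-1)^j\oplus(s-1)^jW$ for large $j$, where the first summand is finite dimensional and $s-1$ is bijective on the second. Both summands are $\overline S_y$-stable. Hence $W^s$ and $W_s$ have the same composition factors, and \eqref{eqHS} gives (3).
\end{proof}

\subsection{The case of algebraic weights}

Let $k\subset L$ be a number field and $\cW$ the Weyl algebra over $k$ in the variables $x$. Grade it by $\deg x_i=1$ and $\deg\partial_i=-1$, and let $\cW^j$ be the sum of the components of degree $\ge j$. Put $\theta=\sum x_i\partial_i$. Call an operator \emph{special} if it lies in $\beta(\theta)+\cW^1$ for some non-zero polynomial $\beta$ over $k$. Every element of a holonomic module is killed by a special operator. This is the existence of $b$-functions, due to Kashiwara; cf. \cite[Theorem 5.1.2]{SST}. We combine it with an estimate of Clark \cite{Cl} and a standard d\'evissage.

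\begin{lemm}\label{lemclark}
A special operator $Q$ has finite dimensional kernel and cokernel on $L\{x\}$.
\end{lemm}

\begin{proof}
Write $Q=\beta(\theta)-\sum_{j\ge1}Q_j$, a finite sum with $Q_j$ of degree $j$. Let $n_0\ge1$ exceed the integral roots of $\beta$. We show that $Q$ is bijective on the series of order $\ge n_0$, which have finite codimension. In homogeneous components, $Qf=g$ reads $\beta(n)f_n=g_n+\sum_jQ_jf_{n-j}$. This has a unique formal solution. The $Q_j$ are bounded for the Gauss norm, so for some $C$ we have
\[ \|f_n\|\le C^n\prod_{i=n_0}^n\max(1,|\beta(i)|^{-1}). \]
Let $\alpha$ be a root of $\beta$. Since $\alpha$ is algebraic, Liouville's inequality gives $v_p(i-\alpha)=O(\log n)$ for $n_0\le i\le n$. For an integer $j\ge0$, at most $n/p^j+1$ of these $i$ satisfy $v_p(i-\alpha)>j$. Summing over $j$ gives $\sum_i\max(0,v_p(i-\alpha))=O(n)$. So the product grows at most exponentially, and $f$ converges.
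\end{proof}

\begin{lemm}\label{lemhol}
If $\cM$ is a holonomic $\cW$-module, then $\Ext^i_\cW(\cM,L\{x\})$ is finite dimensional over $L$ for all $i$.
\end{lemm}

\begin{proof}
Let $\mathcal S$ be the class of finitely generated modules in which every element is killed by a special operator. It contains the holonomic modules and is stable under submodules.

We claim that it contains every finite sum $\cM_1=\bigoplus_i\cW/\cW Q_i$ with $Q_i$ special. Let $\cM_1^j$ be the image of $\bigoplus_i\cW^j$, and let $\beta$ be the product of the polynomials attached to the $Q_i$. If $R$ has degree $j$, then $\beta(\theta-j)R=R\beta(\theta)$. Hence $\beta(\theta-j)\cM_1^j\subset\cM_1^{j+1}$. Let $v\in\cM_1$. The Rees algebra of the filtration $\cW^\bullet$ is a polynomial ring over $\cW$, so it is noetherian. By Artin--Rees, $\cW v\cap\cM_1^l\subset\cW^1v$ for large $l$. So a product of translates of $\beta(\theta)$ maps $v$ into $\cW^1v$, which proves the claim.

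Every $\cM$ in $\mathcal S$ is a quotient of such an $\cM_1$, with kernel $\cM_2$ in $\mathcal S$. The groups $\Ext^i(\cM_1,L\{x\})$ are finite dimensional by Lemma \ref{lemclark}. The exact sequence
\[ \Ext^{i-1}(\cM_2,L\{x\})\to\Ext^i(\cM,L\{x\})\to\Ext^i(\cM_1,L\{x\}) \]
now gives the result for all of $\mathcal S$, by induction on $i$.
\end{proof}

\begin{prop}\label{propalg}
Under the hypotheses of Theorem \ref{thmA}(1), every $W_b(y)$ is finite dimensional.
\end{prop}

\begin{proof}
The space $V_y$ consists of the germs at $1$ of analytic functions on $G_L$ which are $\fp$-equivariant for $d\sigma$. So the assertion depends only on $(G,P,H^\circ)_L$, $d\sigma$ and $d\tau$, and we are free to enlarge $L$. We may suppose that $H$ is connected and, by d\'evissage, that $d\sigma$ is absolutely irreducible.

We first descend these data to a number field. Fix a model of $G_{\Fb}$ over $\Qb$. Spread $H$ out to a family of spherical subgroups over an irreducible $\Qb$-variety $Z$, so that $H$ is the fibre at a $\Qb$-generic point of $Z(\Fb)$. By \cite{Lo}, a spherical subgroup is determined up to conjugacy by combinatorial invariants, so there are countably many conjugacy classes. These cut $Z(\Fb)$ into constructible subsets. As $\Fb$ is uncountable, one subset contains a dense open set, and hence a $\Qb$-point. That subset is then defined over $\Qb$, so it contains our generic point. Thus a conjugate of $H$ is defined over $\Qb$. Its finitely many orbits on the flag variety all have $\Qb$-points, so the triple $(G,P,H)$ descends to $\Qb$. By the hypothesis on weights, so do $d\sigma$ and $d\tau$.

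We may therefore suppose that everything is defined over a number field $k\subset L$. The algebra $\h$ acts on $L\{x\}^r$ by first order operators with coefficients in $k[x]$. So $\cC=\Hom_\cW(K_\bullet,L\{x\})$ for a bounded complex $K_\bullet$ of finite free $\cW$-modules. For the order filtration, the graded complex of $K_\bullet$ is a sum of $r$ copies of the Koszul complex on the symbols of a basis of $\h$. The zero locus of these symbols is the union of the conormal bundles of the finitely many $H$-orbits, and has dimension $d$. Hence the homology modules of $K_\bullet$ are holonomic, and Lemma \ref{lemhol} applies.
\end{proof}

\section{Wavefront varieties}\label{secwave}

In this section we work over $\Fb$ unless stated otherwise. We put $\cO=\Fb[[t]]$, $\mathcal K=\Fb((t))$ and $X=G/H$, with $H$ spherical.

\subsection{The valuation cone}\label{seccone}

Let $B\supset T$ be a Borel subgroup and a maximal torus, and let $x_0$ be a point of the open $B$-orbit in $X$. Let $\Xi$ be the lattice of characters $\chi$ of $B$ for which there is a rational function $f_\chi\neq0$ on $X$ with $f_\chi(bx)=\chi(b)f_\chi(x)$. By evaluation on the $f_\chi$, the $G$-invariant valuations form a cone in $\Hom(\Xi,\Q)$. With our signs, this cone contains the image of the dominant chamber of $X_*(T)_\Q$. One says that $X$ is \emph{wavefront} if the two are equal \cite{SV}.

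A point $x(t)\in X(\mathcal K)$ defines the invariant valuation $f\mapsto\operatorname{ord}_tf(gx(t))$, for general $g\in G$. By a theorem of Luna and Vust (\cite{LV}, cf. \cite[\S24]{Ti}), two points with the same valuation lie in the same $G(\cO)$-orbit. If $\mu$ is dominant, the valuation of $\mu(t)x_0$ is the image of $\mu$. So, if $X$ is wavefront, every $x(t)\in X(\mathcal K)$ satisfies
\begin{equation}\label{eqLV}
x(t^n)\in G(\cO)\mu(t)x_0\quad\text{for some $n\ge1$ and some dominant }\mu\in X_*(T).
\end{equation}

\begin{lemm}\label{lemcrit}
Suppose that $\dim H=\dim G/B$. For a simple root $\alpha$, let $P_\alpha\supset B$ be the corresponding parabolic subgroup of semisimple rank one, and let $\Gamma_\alpha$ be the stabilizer in $H$ of a general point of $G/P_\alpha$. Then $\dim\Gamma_\alpha=1$, and $X$ is wavefront if and only if every $\Gamma_\alpha^\circ$ is a torus.
\end{lemm}

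\begin{proof}
The general stabilizer on $G/B$ is finite. So $\Xi$ has finite index in $X^*(T)$, and $\Gamma_\alpha$ has dimension $1$ and acts with finite kernel on the fibre $\mathbf P^1$ of $G/B\to G/P_\alpha$. The valuation cone is cut out by the spherical roots, which are non-negative combinations of simple roots. It equals the chamber if and only if every simple root is proportional to a spherical root. By Luna's description of the types of simple roots (cf. \cite[\S30]{Ti}), $\alpha$ has this property exactly when the image of $\Gamma_\alpha$ in $\PGL_2$ is a maximal torus or its normalizer.
\end{proof}

For example, the stabilizer in $\SL_2\subset\SL_3$ of a general point of $\mathbf P^2$ is unipotent. So $\SL_3/\SL_2$ is not wavefront.

\subsection{Existence of attractive cocharacters}

\begin{prop}\label{propattr}
Suppose that $X$ is wavefront. For every Borel subgroup $B$, the group $S=H\cap B$ has a cocharacter all of whose weights on $\h^\perp\cap\fb^\perp\subset\g^*$ are positive.
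\end{prop}

\begin{proof}
Let $x\in X$ be the base point. Choose $T\subset B$ containing a maximal torus $T_S$ of $S$, and a strictly dominant $\lambda\in X_*(T)$. After replacing $\lambda$ by a multiple, \eqref{eqLV} gives
\begin{equation}\label{eqlm}
\lambda(t)x=g(t)\mu(t)x_0,\qquad g\in G(\cO),\quad\mu\text{ dominant}.
\end{equation}
We proceed in three steps.

\emph{Step 1: construction of $\nu$.} The closure of $\lambda(t)H\lambda(t)^{-1}$ in $G_\cO$ is a flat group scheme. It is smooth because the characteristic is $0$. By Hensel's lemma, its special fibre is
\[ H'=\{e(0): e\in G(\cO)\text{ fixes }\lambda(t)x\}. \]
Substituting $at$ for $t$, with $a\in\Fb^\times$, shows that $\lambda(\Gm)$ normalizes $H'$. Put $G'=\lambda(\Gm)H'$. By \eqref{eqlm}, the element $\lambda(a)^{-1}g(at)\mu(a)g(t)^{-1}$ fixes $\lambda(t)x$. So $\mu'=g(0)\mu g(0)^{-1}$ is a cocharacter of $G'$ which is congruent to $\lambda$ modulo $H'$. Conjugate $\mu'$ in $G'$ to a cocharacter $\mu''$ of a maximal torus of $G'$ containing $\lambda(\Gm)$. This torus lies in $T$, since $\lambda$ is regular. As $G'/H'$ is commutative,
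\[ \nu=\lambda-\mu'' \]
is a cocharacter of $T\cap H'$.

\emph{Step 2: $\nu$ takes values in $T_S$.} The torus $T_S$ is the identity component of the image of $S$ in $T$. So it suffices to show that $\chi\circ\nu=1$ for every character $\chi$ of $B$ which is trivial on $S$. Such a character defines a regular function $f(bx)=\chi(b)$ on the orbit $Bx$.

Lift $\nu(a)$ to $e\in G(\cO)$ fixing $\lambda(t)x$. Since $e(0)\in T$, we can write $e=u^{-1}b$. Here $b\in B(\cO)$ satisfies $b(0)=\nu(a)$, and $u$ is an $\cO$-point of the opposite unipotent group with $u(0)=1$. Put $b'=\lambda(t)^{-1}b\lambda(t)$ and $u'=\lambda(t)^{-1}u\lambda(t)$, so that $b'x=u'x$. As $\lambda$ is dominant, $u'\in G(\cO)$ and $u'(0)=1$. Both the generic and the closed point of $u'x\in X(\cO)$ lie in the locally closed subvariety $Bx$, so $u'x$ is an $\cO$-point of $Bx$. Therefore
\[ \chi(b)=\chi(b')=f(u'x)\equiv f(x)=1\pmod t, \]
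and $\chi(\nu(a))=1$.

\emph{Step 3: positivity.} For a cocharacter $\eta$ and a subspace $\mathfrak v\subset\g^*$, the limit of $\eta(t)\mathfrak v$ at $t=0$ is spanned by the components of lowest $\eta$-weight of the vectors of $\mathfrak v$. Let $\mathfrak q=\lim\lambda(t)\h^\perp$. This space is stable under $H'$ and $\lambda$, hence under $G'$. If $\h_0$ is the Lie algebra of the stabilizer of $x_0$, then \eqref{eqlm} gives
\[ \mathfrak q=g(0)\cdot\lim\mu(t)\h_0^\perp. \]
The positive weight spaces of $\mu$ in $\g^*$ lie in $\fb^\perp$, and $\h_0^\perp\cap\fb^\perp=0$ because $Bx_0$ is open. So the weights of $\mu'$ on $\mathfrak q$ are $\le0$, and the same holds for its $G'$-conjugate $\mu''$. The weights of $\lambda$ on $\fb^\perp$ are positive. Hence those of $\nu$ on $\mathfrak q\cap\fb^\perp$ are positive.

Finally, $\mathfrak q\cap\fb^\perp$ contains $\lim\lambda(t)(\h^\perp\cap\fb^\perp)$. Since $T_S$ commutes with $\lambda$, this limit is isomorphic to $\h^\perp\cap\fb^\perp$ as a $T_S$-module. We conclude by Step 2.
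\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take $y=P$. Since $H$ has finitely many orbits on the full flag variety, $S_y$ has an open orbit on the variety of Borel subgroups of $P$. For $B$ in this orbit we have $\h+\fb=\h+\fp$. So Proposition \ref{propattr} gives an attractive cocharacter of $S_y$ over $\Fb$. Conjugate it into a maximal torus of $S_y$ defined over $F$. The set of weights of this torus on $(\h+\fp)^\perp$ is Galois stable. Hence the sum of the Galois conjugates of the cocharacter is attractive, and it is defined over $F$.
\end{proof}

\section{Finiteness of homology}\label{secfin}

\subsection{Spherical subgroups}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
By Proposition \ref{propalg} and \eqref{eqE}, all $E_{a,b}(y)$ are finite dimensional. Apply Proposition \ref{propred} and Lemma \ref{lemhom}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corOS}]
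Write $B=P$. We use the representations $\mathcal F_Q^G(\cM,\pi)$ of Orlik and Strauch. Here $Q\supset B$ is parabolic, $\cM$ lies in the category $\cO^{\mathfrak q}_{\rm alg}$, and $\pi$ is a smooth admissible representation of the Levi quotient. The following facts are proved in \cite{OS}. The construction is exact in both variables. One has $\mathcal F_B^G(\cM,\psi)=\mathcal F_Q^G(\cM,\mathrm{ind}_B^Q\psi)$. The locally algebraic characters induce the $\mathcal F_B^G(\cM,\psi)$ with $\cM$ a Verma module and $\psi$ a smooth character. Their constituents have the form $\mathcal F_Q^G(\cM,\pi)$, with $\cM$ simple and $\pi$ a constituent of a smooth principal series.

Induction on highest weights within a linkage class, starting from Theorem \ref{thmA}(1), shows that every $\mathcal F_B^G(\cM,\psi)$ has finite dimensional homology. Let $\Pi=\mathcal F_Q^G(\cM,\pi)$ be a constituent. After enlarging $L$, the representation $\pi$ is a quotient of some $\mathrm{ind}_B^Q\psi$. We get an exact sequence
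\[ 0\to\Pi_1\to\mathcal F_B^G(\cM,\psi)\to\Pi\to0, \]
where $\Pi_1$ again satisfies the hypotheses of the corollary. So $H_i(H,\Pi)$ is finite dimensional if $H_{i-1}(H,\Pi_1)$ is. We conclude by induction on $i$, for all $\Pi$ and $L$ at once, and by Lemma \ref{lemhom}(3).
\end{proof}

\subsection{Affinoid families}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By Theorem \ref{thmD} and Propositions \ref{propcontr}(2) and \ref{propred}, the complex $C_A=R_\bullet\otimes_{D(H)}V$ has finite homology modules. So it is pseudo-coherent. We now argue on fibres, as in \cite{KPX} and \cite{GR}.

As an $A$-module, $V$ is a direct limit of orthonormalizable Banach $A$-modules. These are flat, and their formation commutes with finite base change. Thus $C_A\otimes^{\mathbf L}_AA/\mathfrak m=C_{A/\mathfrak m}$ for every maximal ideal $\mathfrak m$. By Proposition \ref{propred}, these fibres have homology in a fixed range of degrees, so $C_A$ is perfect. For a morphism of affinoid algebras $A\to A'$, the map $C_A\otimes_A^{\mathbf L}A'\to C_{A'}$ is a map of perfect complexes which is a quasi-isomorphism at each closed point. By Nakayama's lemma it is a quasi-isomorphism. The last assertion is Lemma \ref{lemhom}(3).
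\end{proof}

\subsection{The Euler characteristic}\label{secEP}

Suppose that $G/H$ is wavefront. For each of the finitely many non-open orbits, fix a point $y$ and an attractive cocharacter $\nu_y$ of $S_y$ over $F$. It is non-trivial, since the conormal space is non-zero. We call $(\sigma,\tau)$ \emph{generic} if none of the matrices $\tau(\nu_y(p))\sigma(\nu_y(p))$ has an eigenvalue in $p^\Z$. Here, as in Theorem \ref{thmC}, $S_y$ acts on $\sigma$ through $\overline S_y\subset M$.

\begin{proof}[Proof of Theorem \ref{thmC}]
If the orbit of $y$ is open, then $S_y$ is finite and Lemma \ref{lemslice} applies with $e=d$. The complex $\cC/J\cC$ is the fibre $\sigma\otimes\tau\otimes\bigwedge^d\h$, placed in degree $0$. So $E_{0,d}(y)$ is isomorphic to the space of $S_y$-invariants of this fibre, and the other $E_{a,b}(y)$ vanish. By Proposition \ref{propcontr}(3), the non-open orbits contribute $0$ to the formula of Proposition \ref{propred}. If $(\sigma,\tau)$ is generic, all their $E_{a,b}(y)$ vanish, by Proposition \ref{propcontr}(1).
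\end{proof}

\begin{proof}[Proof of Corollary \ref{corGL}]
Let $B_n\subset\GL_n$ be the Borel subgroup. We have $V_2'=D(\GL_n(F))\otimes_{D(B_n)}\chi_2^{-1}$. Frobenius reciprocity \cite[Lemma 6.3]{ST2} gives
\[ \Ext^i_{\GL_n(F)}(V_1,V_2)=\Ext^i_{B_n}(V_1\otimes\chi_2^{-1},L). \]
That lemma requires a resolution of $\chi_2^{-1}$ by finitely generated projective $D(K)$-modules, where $K=B_n(\cO_F)$. There is one, because $\chi_2^{-1}$ is a twist of a direct summand of $D^\infty(K)$.

We take $G=\GL_{n+1}$ and $H=B_n$, so that $\dim H=d$. The group $H$ is the stabilizer of a complete flag $E_\bullet$ in $F^{n+1}$ and of a vector $v\notin E_n$. A general flag is opposite to $E_\bullet$. The two flags split the space into lines, and $v$ has a non-zero component in each line. So the stabilizer in $H$ is trivial. Hence $H$ is spherical, with exactly one open orbit in $Y(F)$. If we omit one member of the general flag, the common stabilizer of the two flags becomes block diagonal, with one triangular block of size $2$ and the others of size $1$. Fixing $v$ cuts it down to a one-dimensional torus. By Lemma \ref{lemcrit}, $G/H$ is wavefront. Now apply Theorems \ref{thmB}(1) and \ref{thmC}.
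\end{proof}

\begin{rema}
Lemma \ref{lemcrit} also applies to the diagonal $\PGL_2\subset\PGL_2^3$, since the stabilizer of two points of $\mathbf P^1$ is a torus. So the trilinear Ext groups of three principal series of $\PGL_2(F)$ are finite dimensional, with Euler characteristic $-1$. Generically they reduce to a line in degree $3$.
\end{rema}

\section{Failure of finiteness}\label{secfail}

In this section $G$ is split, $P=B$, $M=T$, $\tau=1$ and $V=\Ind_B^G\chi$. Each $\overline S_y$ is an algebraic subgroup of $T$, and its cocharacters lift to cocharacters of $S_y$ over $F$. By Lemma \ref{lemhom}(3), it suffices in each case to find an infinite dimensional $H_i(H,V)$.

\subsection{Non-spherical subgroups}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Every homogeneous line bundle on $G/H$ is a quotient of two with non-zero sections. By taking highest weight vectors, we see that it has a non-zero rational section which is a $B$-eigenvector. So there are $\chi_0\in X^*(T)$ and a rational function $\phi\ne0$ on $G$ with
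\[ \phi(h^{-1}gb)=\det(\Ad h|_\h)^{-1}\chi_0(b)^{-1}\phi(g)\qquad(h\in H,\ b\in B). \]
By Rosenlicht's theorem, $Y$ has a finite filtration by $H$-stable open subvarieties whose successive differences $Y_0,Y_1,\dots$ have geometric quotients $q_j\colon Y_j\to Z_j$. We may suppose that $Y_0$ is open and dense, and that $\phi$ is regular and nowhere zero above it.

Each $\Delta_y$ is the absolute value of an algebraic character of $\overline S_y$. So it is the restriction of $|\eta_y|_F$ for some $\eta_y\in X^*(T)$. There are countably many pairs $(\overline S_y,\eta_y)$. Since $H$ is not spherical, $\dim Z_0>0$, and $q_0(Y_0(F))$ is uncountable by Baire's theorem. Hence one pair $(T_0,\eta)$ occurs in infinitely many fibres of $q_0$. Put $k=\dim T_0$. Choose an unramified character $\psi$ of the torus $T/T_0$ such that $\psi(\nu(p))\notin p^\Z$ for all its non-trivial cocharacters $\nu$. Set $\chi=\chi_0|\eta|_F^{-1}\psi$.

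By Proposition \ref{propcontr}(1), all $E_{a,b}(y)$ vanish unless $\overline S_y^\circ\subset T_0$. So $E_{a,b}(y)=0$ for all $y$ and all $a>k$. The space $H_a^\infty(H,\cF_b(Y_j))$ is a non-degenerate module over $C_c^\infty(Z_j(F))$, and so defines a sheaf on $Z_j(F)$. Homology commutes with filtered colimits. Therefore the stalk at $z$ is the sum of the $E_{a,b}(y)$ over the finitely many orbits in $q_j^{-1}(z)(F)$. It follows that all these spaces vanish for $a>k$. The filtration and Lemma \ref{lemhom}(2) then give
\[ H_k^\infty(H,\cF_m(Y_0))\hookrightarrow H_k^\infty(H,\cF_m(Y))=H_{k+m}(H,V). \]

Let $y\in Y_0(F)$ have the pair $(T_0,\eta)$. By \eqref{eqE}, $E_{k,m}(y)=(W_m(y)\otimes\Delta_y)^{S_y}$. Multiply the germ of $\phi$ by a non-zero germ of the smooth induction of $|\eta|_F^{-1}\psi$. This gives a non-zero element of $W_m(y)=(V_y\otimes\bigwedge^m\h)^\h$ on which $S_y$ acts by $\Delta_y^{-1}$. So $H_k^\infty(H,\cF_m(Y_0))$ has infinitely many non-zero stalks, and is infinite dimensional.
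\end{proof}

\subsection{Liouville weights}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
By Lemma \ref{lemcrit}, there is a simple root $\alpha$ with $\Gamma_\alpha^\circ$ unipotent. Let $C\cong\mathbf P^1$ be the fibre of $Y\to G/P_\alpha$ through a rational point of the open $H$-orbit, and let $\Gamma$ be its stabilizer in $H$. The group $\Gamma^\circ$ has a unique fixed point $y\in C(F)$, and $S_y=\Gamma$. After conjugation we have $y=B$ and $\Gamma=\Gamma_0\ltimes\Gamma^\circ$, with $\Gamma_0\subset T$ finite. We can choose a generator $\xi$ of $\operatorname{Lie}\Gamma$ whose image in the Levi quotient of $\operatorname{Lie}P_\alpha$ is the standard root vector for $\alpha$.

The orbit of $y$ is \'etale over $G/P_\alpha$. So Lemma \ref{lemslice} applies to coordinates $x_1,\dots,x_{d-1}$ pulled back from $G/P_\alpha$, and the ideal $J$ is $\Gamma$-stable. Since $\xi$ is tangent to $C$, the complex $\cC/J\cC$ is the two-term complex given by the action of $\xi$ on germs along $C$. Let $z$ be the coordinate on $C$ given by the root group of $-\alpha$. A calculation in $\SL_2$ gives
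\[ (\exp(t\xi)f)(z)=\chi(\alpha^\vee(1-tz))^{-1}f\Big(\frac z{1-tz}\Big). \]
Put $\kappa=-(\chi\circ\alpha^\vee)'(1)$. We conclude that $W_{d-1}(y)$ is the cokernel of
\begin{equation}\label{eqode}
L\{z\}\to L\{z\},\qquad z^n\mapsto(n-\kappa)z^{n+1}.
\end{equation}

Let $l$ be the order of $\Gamma_0$. Define $n_1=l$ and $n_{j+1}=n_j+lp^{n_j^2}$. After enlarging $L$, we can choose $\chi$ with the following properties:
\begin{itemize}
\item $\kappa$ is the limit of the $n_j$ in $\Z_p$, so that $0<|n_j-\kappa|\le p^{-n_j^2}$;
\item $\chi=\det(\Ad|_\h)^{-1}$ on $\Gamma_0$;
\item for each orbit $Hy'$ with $\overline S_{y'}$ infinite, some cocharacter $\nu$ of $\overline S_{y'}$ has $\chi(\nu(p))\notin p^\Z$.
\end{itemize}
Indeed, the first two conditions can be imposed on the product of $\Gamma_0$ and a small torsion-free open subgroup of $T$. The third is then obtained by an unramified twist, as there are finitely many orbits.

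By Proposition \ref{propcontr}(1) and \eqref{eqE}, we have $E_{a,b}(y')=0$ for all $y'$ and all $a>0$. So $H_{d-1}(H,V)$ has a filtration whose graded pieces are the $E_{0,d-1}(y')$. It remains to show that $E_{0,d-1}(y)=W_{d-1}(y)^{\Gamma_0}$ is infinite dimensional.

By the second condition, $\Gamma_0$ fixes $1$ in the source of \eqref{eqode}. It therefore fixes each $z^{n_j}$ in the source, and each $z^{n_j+1}$ in the target. Choose infinitely many pairwise disjoint infinite sets $I$ of indices, and consider the invariant germs $\sum_{j\in I}z^{n_j+1}$. A preimage of a non-trivial linear combination of them would have coefficients $c/(n_j-\kappa)$ in degree $n_j$, for a fixed $c\ne0$ and infinitely many $j$. Such a series has radius of convergence $0$. So the classes of these germs are linearly independent, which completes the proof.
\end{proof}

\begin{thebibliography}{LWY}

\bibitem[AS]{AS} A. Aizenbud, E. Sayag, \emph{Homological multiplicities in representation theory of $p$-adic groups}, Math. Z. 294 (2020).

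\bibitem[BZ]{BZ} J. Bernstein, A. Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[BS]{BS} A. Borel, J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).

\bibitem[CW]{CW} Y. Chen, H. Wang, \emph{Homological branching laws for $p$-adic and mod $p$ representations of $\GL_2$ over a $p$-adic field}, arXiv:2610.29629.

\bibitem[Ch]{Ch} G. Chenevier, \emph{Sur la densit\'e des repr\'esentations cristallines de $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$}, Math. Ann. 355 (2013).

\bibitem[Cl]{Cl} D. N. Clark, \emph{A note on the $p$-adic convergence of solutions of linear differential equations}, Proc. Amer. Math. Soc. 17 (1966).

\bibitem[Co]{Co} P. Colmez, \emph{Repr\'esentations localement analytiques de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Represent. Theory 20 (2016).

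\bibitem[Cr]{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003).

\bibitem[De]{De} P. Delorme, \emph{Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Fa]{Fa} Y. Fan, \emph{On multilinear forms for mod $p$ representations of $\GL_2(\Q_p)$}, arXiv:2601.12021.

\bibitem[GR]{GR} I. Gaisin, J. Rodrigues Jacinto, \emph{Arithmetic families of $(\varphi,\Gamma)$-modules and locally analytic representations of $\GL_2(\Q_p)$}, arXiv:1703.01627.

\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

\bibitem[KO]{KO} T. Kobayashi, T. Oshima, \emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. 248 (2013).

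\bibitem[Ko]{Ko} J. Kohlhaase, \emph{The cohomology of locally analytic representations}, J. Reine Angew. Math. 651 (2011).

\bibitem[LSW]{LSW} Z. Li, B. Su, Z. Wu, \emph{Bernstein--Zelevinsky duality for equivariant vector bundles on Drinfeld spaces}, arXiv:2611.23831.

\bibitem[LWY]{LWY} H. Liu, H. Wang, Y. Yang, \emph{On multilinear forms for mod $p$ representations of $\GL_2$ over a $p$-adic field}, arXiv:2610.26541.

\bibitem[Lo]{Lo} I. Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. 147 (2009).

\bibitem[LV]{LV} D. Luna, Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983).

\bibitem[MS]{MS} J. G. M. Mars, T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998).

\bibitem[OS]{OS} S. Orlik, M. Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. Amer. Math. Soc. 28 (2015).

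\bibitem[Pr]{Pr} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem[SST]{SST} M. Saito, B. Sturmfels, N. Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem[SV]{SV} Y. Sakellaridis, A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[ST1]{ST1} P. Schneider, J. Teitelbaum, \emph{Locally analytic distributions and $p$-adic representation theory, with applications to $\GL_2$}, J. Amer. Math. Soc. 15 (2002).

\bibitem[ST2]{ST2} P. Schneider, J. Teitelbaum, \emph{Duality for admissible locally analytic representations}, Represent. Theory 9 (2005).

\bibitem[Ti]{Ti} D. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
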